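\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}

\title{The Volterra chain of Backlund transformations for the
Nizhnik-Novikov-Veselov hierarchy.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Volterra chain of Backlund transformations, known for the asymmetric
Nizhnik-Novikov-Veselov equation, is extended to the symmetric equation and to
the whole two-component BKP hierarchy. The solutions on which it acts are
characterized by one bilinear identity. It is proved that two steps of the chain
always form one Backlund-Darboux transformation, while one step is a finite
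product of such transformations if and only if the solution is finite-gap.
\end{abstract}

\section{Introduction.}

The subject of this paper is a chain of Backlund transformations (BTs) for the
symmetric Nizhnik-Novikov-Veselov equation (NNVE) \cite{N,NV},
\begin{equation}
\left\{
\begin{array}{l}
p_t=\alpha\,[\,p_{xxx}+6(wp)_x\,]+\bar\alpha\,[\,p_{yyy}+6(\bar wp)_y\,]\\
w_y=-p_x,\qquad \bar w_x=-p_y,
\end{array}
\right.
\label{nnv}
\end{equation}
and for its hierarchy (NNVH), also called the two-component BKP hierarchy
\cite{DJKM,Sh}. For $\alpha=1$, $\bar\alpha=0$ Vekslerchik \cite{V04} found a BT
whose iterates obey three equations of the Volterra hierarchy (VH), extended by
negative flows as in \cite{PV}:
\begin{equation}
\begin{aligned}
D_x\,\tau_n\cdot\tau_{n-1}&=\tau_{n+1}\tau_{n-2},\\
D_y\,\tau_{n+1}\cdot\tau_{n-1}&=\tau_n^2,\\
(D_t-D_x^3)\,\tau_n\cdot\tau_{n-1}&=3\tau_{n+2}\tau_{n-3}.
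\end{aligned}
\label{chain}
\end{equation}
Here $D$ denotes Hirota's derivatives, and the solutions of the NNVE are
\begin{equation}
p_n=-(\ln\tau_n)_{xy}=\frac{\tau_{n+1}\tau_{n-1}}{\tau_n^2},\qquad
w_n=(\ln\tau_n)_{xx}=\frac{\tau_{n+2}\tau_{n-2}}{\tau_n^2}.
\label{pw}
\end{equation}
That construction covers one flow of the NNVH. Its relation to the
Backlund-Darboux transformations (BDTs) was found in \cite{V04} for
three-periodic chains, and the general case was left open. Below I extend the BT
to all flows, determine the solutions to which it applies, and settle this
question for the BDTs of the hierarchy.

Several embeddings into one-component BKP hierarchies are known. The KdV
hierarchy is the 4-reduction of BKP \cite{DJKM,JM}, and this is what
statement (I) below gives for the negative times alone. Alexandrov \cite{A}
found another embedding of KdV, with halved times. Zabrodin \cite{Z} recently
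showed that the Toda chain solves the large BKP hierarchy, again with halved
times. The result of Borot and Wulkenhaar \cite{BW} includes the fact that the
Hermitian one-matrix integral solves BKP in its odd times. The embedding
obtained here is two-component, holds for all solutions, and has a converse. Its
main device, pairing the spectral parameter $z$ with $-z$, is a formal analogue
of the bigonal construction for Prym varieties \cite{P}.

The results are stated in section \ref{sec-bt}. The passage from the VH to the
NNVH is made in section \ref{sec-tonnv} and is reversed in section
\ref{sec-tovh}. Section \ref{sec-bd} compares the BT with the BDTs. Auxiliary
proofs are collected in three appendices.

\section{Backlund transformations.}\label{sec-bt}

All functions below are formal power series in the times with complex
coefficients, and every tau-function has a nonzero constant term. The NNVH has
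times $\bt=(t_1,t_3,\dots)$ and $\bar\bt=(\bar t_1,\bar t_3,\dots)$, with
$t_1=x$ and $\bar t_1=y$. Put $[\zeta]=(\zeta,\zeta^2/2,\dots)$,
$[\zeta]_o=(\zeta,\zeta^3/3,\dots)$ and
\begin{equation}
X(k)\tau=e^{\sum t_jk^j}\tau(\bt-2[k^{-1}]_o,\bar\bt),\qquad
\bar X(\bar k)\tau=e^{\sum\bar t_j\bar k^j}\tau(\bt,\bar\bt-2[\bar k^{-1}]_o),
\end{equation}
with sums over odd $j$. A prime will always mean that a function is taken at a
second, independent set of times. Define $R_l$ and $\bar R_l$ by
\begin{equation}
\begin{aligned}
X(k)f\;\bigl(X(-k)g\bigr)'&=\sum_l R_l(f,g)\,k^l,\\
\bar X(\bar k)f\;\bigl(\bar X(-\bar k)g\bigr)'&=\sum_l\bar R_l(f,g)\,\bar k^l .
\end{aligned}
\label{R}
\end{equation}
The NNVH is the identity
\begin{equation}
R_0(\tau,\tau)=\bar R_0(\tau,\tau).
\label{H}
\end{equation}
It contains the equations
\begin{equation}
D_y(D_{t_3}-D_x^3)\,\tau\cdot\tau=0,\qquad
D_x(D_{\bar t_3}-D_y^3)\,\tau\cdot\tau=0,
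\end{equation}
so $p=-(\ln\tau)_{xy}$, $w=(\ln\tau)_{xx}$ and $\bar w=(\ln\tau)_{yy}$ solve
(\ref{nnv}) with $\partial_t=\alpha\partial_{t_3}+\bar\alpha\partial_{\bar t_3}$.

Two solutions $\tau$, $\tilde\tau$ of (\ref{H}) are related by a BDT if
\begin{equation}
R_0(\tilde\tau,\tau)+\bar R_0(\tilde\tau,\tau)=2\,\tau\,\tilde\tau'
\label{D}
\end{equation}
(for Darboux transformations of this hierarchy see \cite{CCW}). The simplest
equations in (\ref{D}) are $D_xD_y\,\tilde\tau\cdot\tau=0$ and
$(D_{t_3}-D_x^3)\,\tilde\tau\cdot\tau=0$, which describe the Moutard
transformation. The Volterra BT $\tau\to\hat\tau$ turns out to be generated by a
different identity,
\begin{equation}
2R_1(\hat\tau,\tau)+\bar R_{-2}(\hat\tau,\tau)=0,
\label{B}
\end{equation}
whose simplest equations are $D_y^2\,\hat\tau\cdot\tau=0$ and
$(D_xD_y^2+2)\,\hat\tau\cdot\tau=0$. I also need the constraint
\begin{equation}
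4R_2(\tau,\tau)+\bar R_{-4}(\tau,\tau)=0.
\label{C}
\end{equation}

The VH, written out in section \ref{sec-tonnv}, has positive times
$t_1,t_2,t_3,\dots$ and negative times $s_1,s_3,\dots$. I treat the even times
as parameters and set
\begin{equation}
\bar t_j=c_js_j,\qquad c_j=(1+i)^{-j}+(1-i)^{-j},
\label{c}
\end{equation}
so that $c_1=1$, $c_3=-1/2$, $c_5=-1/4$. The results of the paper are the
following three statements.

\medskip\noindent
{\bf (I)} \emph{Every tau-function $\tau_n$ of the VH solves (\ref{H}) and
(\ref{C}). The pair $(\hat\tau,\tau)=(\tau_{n+1},\tau_n)$ solves (\ref{B}), and
the pair $(\tilde\tau,\tau)=(\tau_{n+2},\tau_n)$ solves (\ref{D}). Every chain
$(p_n,w_n)$ given by (\ref{chain}), (\ref{pw}) is the restriction of such a
solution to the variables $x$, $y$, $t=t_3$.}

\medskip\noindent
{\bf (II)} \emph{Let $\tau$ solve (\ref{H}), with $p\ne0$ at the origin. The
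following are equivalent: (a) some solution $\hat\tau$ of (\ref{H}) is related
to $\tau$ by (\ref{B}); (b) $\tau$ satisfies (\ref{C}); (c) $\tau$ is a
tau-function of the VH with the even times set to zero.}

\medskip\noindent
{\bf (III)} \emph{Set the even times to zero. Then $\tau_{n+1}$ can be obtained
from $\tau_n$ by finitely many BDTs and multiplications by exponentials of
linear functions of the times if and only if the solution of the VH is
finite-gap.}

\medskip\noindent
The finite-gap property is defined in section \ref{sec-bd}.

\section{From VH to NNVH.}\label{sec-tonnv}

I fix the normalization of all flows of the VH by writing it in Lax form. Let
$\sigma=\diag(1,-1)$, $\omega(u,v)=u_1v_2-u_2v_1$ and
\begin{equation}
z=-\mu^2,\qquad \xi=\sum_{j\ge1}t_jz^j,\qquad
\eta=\sum_{j\ \mathrm{odd}}s_j\mu^{-j}.
\end{equation}
The state at one site of the lattice is a pair of formal series
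\begin{equation}
\hat\Psi(z)=I+\frac1z\begin{pmatrix}*&-q\\-r&*\end{pmatrix}+\dots,\qquad
\hat\phi(\mu)=\begin{pmatrix}a\\b\end{pmatrix}+O(\mu),
\label{state}
\end{equation}
such that $\det\hat\Psi=1$ and the matrix
$\hat\Phi=(\hat\phi(\mu),\hat\phi(-\mu))$ has determinant $-2\mu$. Put
$M=\hat\Psi\sigma\hat\Psi^{-1}$ and $\bar M=\hat\Phi\sigma\hat\Phi^{-1}$; the
latter is odd in $\mu$. The flows are defined by requiring that
$\Psi=\hat\Psi e^{\xi\sigma/2}$ and $\Phi=\hat\Phi e^{\eta\sigma}$ both solve
\begin{equation}
\partial_{t_j}Y=A_jY,\quad \partial_{s_j}Y=B_jY,\qquad
A_j=\tfrac12(z^jM)_{\ge0},\quad B_j=(\mu^{-j}\bar M)_{<0},
\label{lax}
\end{equation}
where the subscripts select powers of $z$.

The matrix $\hat\Phi$ is an element of $SL_2(\C[[z]])$ times the fixed matrix
with rows $(1,1)$ and $(\mu,-\mu)$. Hence (\ref{lax}) are the standard commuting
factorization flows (cf.\ \cite{FNR}) for the splitting of
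$sl_2((z^{-1}))\oplus sl_2((z))$ into the diagonal copy of $sl_2[z,z^{-1}]$ and
$z^{-1}sl_2[[z^{-1}]]\oplus sl_2[[z]]$. Any pair (\ref{state}) given at the
origin therefore extends to a unique solution. The first flows have
\begin{equation}
A_1=\begin{pmatrix}z/2&q\\-r&-z/2\end{pmatrix},\qquad
B_1=\frac1z\begin{pmatrix}ab&-a^2\\b^2&-ab\end{pmatrix},
\end{equation}
and they give
\begin{equation}
a_x=qb,\quad b_x=-ra,\quad q_y=a^2,\quad r_y=-b^2,\quad a_yb-ab_y=1.
\label{abqr}
\end{equation}

The tau-function is defined, as in \cite{JMU}, by
\begin{equation}
\begin{aligned}
\nabla(z)\ln\tau&=\theta:=\tfrac12\tr(\sigma\hat\Psi^{-1}\hat\Psi_z),&
\nabla(z)&=\sum_{j\ge1}z^{-j-1}\partial_{t_j},\\
\bar\nabla(\mu)\ln\tau&=\bar\theta:=-\tfrac12\tr(\sigma\hat\Phi^{-1}\hat\Phi_\mu),&
\bar\nabla(\mu)&=\sum_{j\ \mathrm{odd}}\mu^{j-1}\partial_{s_j}.
\end{aligned}
\label{tau}
\end{equation}
In appendix A I check that these equations are compatible, that $p=ab$ and
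$w=qr$, and that
\begin{align}
\bigl(\hat\Psi(z)^{-1}\hat\Psi(\zeta)\bigr)_{11}
&=\tau(\bt+[z^{-1}]-[\zeta^{-1}],\bs)/\tau,\label{two1}\\
\omega\bigl(\hat\phi(\mu),\hat\phi(\nu)\bigr)
&=(\nu-\mu)\,\tau(\bt,\bs-[\mu]_o-[\nu]_o)/\tau.\label{two2}
\end{align}
In (\ref{two1}) the even times are shifted as well.

If $a\ne0$ at the origin, the state at the next site is
\begin{equation}
\hat\Psi_{n+1}=U\hat\Psi_n\diag(z^{-1},1),\quad
\hat\phi_{n+1}=\mu^{-1}U\hat\phi_n,\quad
U=\begin{pmatrix}z-qb/a&q\\-b/a&1\end{pmatrix}.
\label{shift}
\end{equation}
Appendix B shows that this shift preserves (\ref{lax}), that
\begin{equation}
a=\frac{\tau_{n+1}}{\tau_n},\quad b=\frac{\tau_{n-1}}{\tau_n},\quad
q=\frac{\tau_{n+2}}{\tau_n},\quad r=\frac{\tau_{n-2}}{\tau_n},
\label{ratios}
\end{equation}
and that the flows $t_1$, $s_1$, $t_3$ are exactly (\ref{chain}). It also proves
the last sentence of (I).

Now I pair $z$ with $-z$, that is, $\mu$ with $i\mu$. Let $C(z)$ be a rational
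matrix with
\begin{equation}
C(-z)=\adj C(z),
\label{sym}
\end{equation}
where $\adj$ is the adjugate, a linear operation on $2\times2$ matrices. Put
\begin{equation}
K_C=\Psi(-z)^{-1}C\,\Psi(z),\qquad \bar K_C=\Phi(i\mu)^{-1}C\,\Phi(\mu).
\end{equation}
Regard $f_C=(K_C)_{11}$ and $\bar f_C=(1+i)(\bar K_C)_{11}$ as series in
\begin{equation}
k=z,\qquad \bar k=(1+i)/\mu\qquad(\text{so that } z=-2i\bar k^{-2}).
\end{equation}
Since $K_C(-z)=\adj K_C(z)$, we have $(K_C)_{22}=f_C(-k)$. If $\phi$ is the
first column of $\Phi$, then
$(\bar K_C)_{11}=\omega(C\phi(\mu),\phi(-i\mu))/(-2i\mu)$. The other entries
follow by $\mu\to i^l\mu$, using (\ref{sym}) and
$\omega(Cu,v)=\omega(u,\adj C\,v)$:
\begin{equation}
\bar K_C=\frac1{1+i}
\begin{pmatrix}\bar f_C(\bar k)&i\bar f_C(i\bar k)\\
i\bar f_C(-i\bar k)&\bar f_C(-\bar k)\end{pmatrix}.
\label{Kbar}
\end{equation}

For odd $j$ one has $\mu^{-j}+(-i\mu)^{-j}=c_j\bar k^j$ and
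$c_j(\mu^j+(-i\mu)^j)=2\bar k^{-j}$. So for $C=I$ formulae (\ref{two1}) and
(\ref{two2}) give the wave functions of the NNVH,
\begin{equation}
f_I=\chi:=X(k)\tau/\tau,\qquad \bar f_I=\bar\chi:=\bar X(\bar k)\tau/\tau.
\label{chi}
\end{equation}
If $\xi_e$ denotes the even part of $\xi$, the remaining entries of $K_I$ are
\begin{equation}
(K_I)_{12}=e^{-\xi_e}\bigl(-2q/z+\dots\bigr),\qquad
(K_I)_{21}=e^{\xi_e}\bigl(-2r/z+\dots\bigr).
\label{off}
\end{equation}

The matrices $\Psi\Psi'^{-1}$ and $\Phi\Phi'^{-1}$ solve the same system
(\ref{lax}) and equal $I$ when the two sets of times agree. Hence they
coincide, and their Taylor coefficients are Laurent polynomials in $z$. By
(\ref{shift}) the same is true, for $d=0,1,2$, of
\begin{equation}
G=\Psi_d\diag(z^d,1)\,\Psi_0'^{-1}=\Phi_d\,(\mu\sigma)^d\,\Phi_0'^{-1},
\qquad\det G=z^d .
\end{equation}
(I take $n=0$, which is no restriction.) So the Taylor coefficients of
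\[
T=\tau_d\tau_0'\,\tr\bigl[G(-z)^{-1}G(z)\bigr]
\]
are Laurent polynomials in $z$ too, and $T$ can be computed in two ways.

Let $R(k)$ and $\bar R(\bar k)$ be the series (\ref{R}) for the pair
$(\tau_d,\tau_0)$. The first form of $G$ gives the trace of
$\diag((-z)^{-d},1)\,K_{I,d}(z)\diag(z^d,1)\,K'_{I,0}(-z)$. The even times agree
in both sets, so the exponentials in (\ref{off}) cancel, and
\begin{equation}
T=(-1)^dR(z)+R(-z)+z^{d-2}\bigl[\rho_d+O(z^{-1})\bigr].
\label{T1}
\end{equation}
Here $\rho_d$ does not depend on $z$, and
$\rho_2=-4\tau_2\tau_0'\,r_2q_0'=-4\tau_0\tau_2'$.
The second form of $G$ gives the trace of
$i^{-d}\sigma^d\bar K_{I,d}\,\sigma^d(\bar K_{I,0}')^{-1}$. By (\ref{Kbar}) and
$\det\bar K_I=-i$,
\begin{equation}
T=\frac{i^{-d}}2\sum_{l=0}^3(-1)^{ld}\,\bar R(i^l\bar k).
\label{T2}
\end{equation}
It remains to compare powers of $z=-2i\bar k^{-2}$ in (\ref{T1}) and (\ref{T2}):
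\begin{equation}
\begin{array}{lll}
d=0,&z^0:&2R_0=2\bar R_0,\\
d=0,&z^2:&2R_2=-\frac12\bar R_{-4},\\
d=1,&z^1:&-2R_1=\bar R_{-2},\\
d=2,&z^0:&2R_0-4\tau_0\tau_2'=-2\bar R_0 .
\end{array}
\end{equation}
These are (\ref{H}), (\ref{C}), (\ref{B}) and (\ref{D}), which proves (I).

Two consequences deserve mention. First, each $\tau_n$ solves the symmetric
NNVE (\ref{nnv}) with
$\partial_t=\alpha\partial_{t_3}-2\bar\alpha\partial_{s_3}$. Second, the
equations for $\hat\Psi$ in the positive times are the AKNS hierarchy, and
$\hat\Psi$ is arbitrary at the origin. Setting $\bar\bt'=\bar\bt$ in (\ref{H})
thus shows that \emph{every tau-function of the AKNS (Toda chain) hierarchy
solves the ordinary BKP hierarchy in its odd times, with no rescaling}.

\section{From NNVH to VH.}\label{sec-tovh}

For the converse I use the Grassmannian description of the NNVH. Let
$\cH=\C((k^{-1}))\oplus\C((\bar k^{-1}))$, with componentwise multiplication and
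the involution $F^*(k,\bar k)=F(-k,-\bar k)$. Let $\langle F,G\rangle$ be the
constant term of the first component of $FG^*$ minus that of the second. Let
$\cH_-$ consist of the pairs of power series in $k^{-1}$ and $\bar k^{-1}$ with
opposite constant terms. Denote by $W(\tau)$ the span of the Taylor coefficients
of $\Xi=(\chi,\bar\chi)$.

It is known \cite{Sh,CM} that $\tau\mapsto W(\tau)$ is a bijection from the
solutions of (\ref{H}), taken up to a constant factor, onto the isotropic
complements of $\cH_-$ in $\cH$. Since $\cH_-$ is isotropic, each such $W$
satisfies $W^\perp=W$. It is spanned by the values of $\partial_x^j\Xi$ and
$\partial_y^j\Xi$, $j\ge0$, at the origin.

I shall use the following vanishing rule: \emph{a series $F$ with Taylor
coefficients in $W$ is zero if its components are $O(k^{-1})\chi$ and
$O(1)\bar\chi$.} Indeed, $\langle F,\Xi\rangle=0$ improves $O(1)$ to
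$O(\bar k^{-1})$. The lowest Taylor coefficient of $F$ then lies in
$W\cap\cH_-=0$.

Consider the elements
\begin{equation}
\kappa=(k^{-1},-\bar k^2/2),\qquad
z^{-2}=(k^{-2},-\bar k^4/4)=-\kappa\kappa^*
\end{equation}
of $\cH$. Because $W^\perp=W$, identity (\ref{C}) is equivalent to
$z^{-2}W(\tau)\subset W(\tau)$, and (\ref{B}) is equivalent to each of
\begin{equation}
\kappa W(\hat\tau)\subset W(\tau),\qquad \kappa^*W(\tau)\subset W(\hat\tau).
\label{incl}
\end{equation}
So in (II) condition (a) implies (b). Condition (c) implies (a) by (I), since
$p=ab\ne0$ at the origin makes the shift (\ref{shift}) possible. It remains to
derive (c) from (b).

Assume (b). We have $\chi=e^{\sum t_jk^j}(1+\chi_1k^{-1}+\chi_2k^{-2}+\dots)$
with $\chi_1=-2\tau_x/\tau$ and $\chi_2=2\tau_{xx}/\tau$, and similarly for
$\bar\chi$. The vanishing rule then gives
\begin{equation}
\Xi_{xy}=2p\,\Xi,\qquad \mathcal D\,\Xi_y=-4z^{-2}\Xi,\qquad
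\mathcal D=\partial_y^3+8\bar w\partial_y+4\bar w_y .
\label{lin}
\end{equation}
Now $\chi_{1,y}=2p$ and $\chi_{2,y}=2(p\chi_1-p_x)$. So the terms $k^{-1}$ and
$k^{-2}$ in the second equation read $\mathcal Dp=0$ and
$\mathcal D(p\chi_1-p_x)=-2$. From the first of these and $\bar w_x=-p_y$ one
gets
\[
\mathcal Dp_x=4pp_{yy}+8p_y^2,\qquad
\mathcal D(p\chi_1)=8pp_{yy}+6p_y^2+16\bar wp^2,
\]
and therefore
\begin{equation}
2pp_{yy}-p_y^2+8\bar wp^2+1=0.
\label{erm}
\end{equation}
This relation does not follow from (\ref{nnv}): it fails for $p=1$,
$w=\bar w=0$.

Set all times except $x$ and $y$ to zero and put
\begin{equation}
a=\sqrt p\,\exp\Bigl(\gamma(x)+\int_0^y\frac{dy}{2p}\Bigr),\qquad b=\frac pa .
\end{equation}
Then $a_yb-ab_y=1$. By (\ref{erm}), $a_{yy}=-2\bar wa$ and $b_{yy}=-2\bar wb$.
The quantity
\[
S=a_{xy}b-a_xb_y=ab_{xy}-a_yb_x
\]
satisfies $S_y=-2\bar w_xab=(p^2)_y$. The function $\gamma$ contributes
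$\gamma_x$ to $S$, so it can be chosen to make $S=p^2$. Then $q=a_x/b$ and
$r=-b_x/a$ complete $a$, $b$ to a solution of (\ref{abqr}).

By appendix B this solution comes from a solution of the VH, with some
tau-function $\tau^V$. On the $(x,y)$-plane $\tau^V$ has the same $p$ as $\tau$.
By (I) it satisfies (\ref{C}), hence (\ref{erm}), so it has the same $\bar w$
too. Thus $\Xi$ and $\Xi^V$ solve the same system (\ref{lin}) on this plane.

That system determines each component up to a factor independent of $x$ and $y$.
For $\bar\chi$ the second equation is an ordinary differential equation in $y$,
which fixes $\bar\chi$ up to a factor independent of $y$. For $\chi$, repeated
use of $\chi_y=2\partial_x^{-1}(p\chi)$ turns the second equation into
$\mathcal P\chi=-4k^{-2}\chi$, where $\mathcal P$ is a pseudo-differential
operator in $x$ built from $p$ and $\bar w$. The ratio of the dressing operators
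of $\chi$ and $\chi^V$ therefore commutes with $\partial_x^{-2}$, so
$\chi/\chi^V$ is independent of $x$. In both cases the first equation of
(\ref{lin}) removes the dependence on the other variable.

Consequently $W(\tau)=gW(\tau^V)$, where $g\in\cH$ is a pair of power series
with constant terms $1$. Both spaces are isotropic, so $gg^*$ preserves
$W(\tau^V)$. Then $(gg^*-1)\Xi^V(0)\in W(\tau^V)\cap\cH_-=0$, that is, $gg^*=1$.

Such factors $g$ correspond exactly to multiplication of the tau-function by the
exponential of a linear function. Any such multiplication is realized within the
VH. Namely, replace $\hat\Psi$ by $\hat\Psi e^{h\sigma}$ and $\hat\phi$ by
$e^{\bar h}\hat\phi$, with time-independent $h\in z^{-1}\C[[z^{-1}]]$ and odd
$\bar h\in\C[[\mu]]$. This preserves (\ref{lax}) and adds $h_z$ to $\theta$ and
$-\bar h_\mu$ to $\bar\theta$. So $\tau$ itself is a tau-function of the VH, and
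(II) is proved.

\section{BTs and Backlund-Darboux transformations.}\label{sec-bd}

By (I), two steps of the chain make one BDT. This explains the three-periodic
example of \cite{V04}, where $\tau_{n+1}=\tau_{n-2}$. I now turn to a single
step, taking $n=0$. Throughout this section $\Psi$, $\Phi$, $K_C$ and $\bar K_C$
are evaluated at the origin.

A solution of the VH is called \emph{finite-gap} if there is a nonzero traceless
polynomial matrix $L(z)$ such that $\Psi^{-1}L\Psi$ and $\Phi^{-1}L\Phi$ are
diagonal. The flows then deform $L$ isospectrally, and the spectral curve, which
may be singular, is $v^2=\Delta(z)$ with $\Delta=-\det L$. If $\Phi^{-1}L\Phi$ is
diagonal, its entries are odd in $\mu$. So $\Delta$ has a zero of odd order at
$z=0$ and is not a square in $\C(z)$.

Write $V_1\sim V_2$ if $V_1\cap V_2$ has finite codimension in both spaces. In
appendix C I prove that two solutions of (\ref{H}) are connected by finitely
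many BDTs and exponential factors if and only if
\begin{equation}
W(\tau^\sharp)\sim gW(\tau)\quad\text{for some } g\in\cH \text{ with } gg^*=1.
\label{crit}
\end{equation}
Let $W=W(\tau_0)$. The space $\kappa W(\tau_1)$ lies in $W$ by (\ref{incl}), and
it is a complement of $\kappa\cH_-\sim\cH_-$. Hence $\kappa W(\tau_1)\sim W$.
So $\tau_0$ and $\tau_1$ are connected if and only if there is
$\mathbf m=(m,\bar m)\in\cH$ with
\begin{equation}
\mathbf mW\sim W,\qquad \mathbf m\mathbf m^*=-z^2 .
\label{mult}
\end{equation}

To study this condition I describe $W$ by matrices. Let $\mathcal A$ be the
space of Laurent polynomial matrices $C$ that satisfy (\ref{sym}) and for which
the off-diagonal entries of $K_C$ are $O(z^{-1})$. Then
\begin{equation}
W=\{(f_C,\bar f_C):\ C\in\mathcal A\}.
\label{WA}
\end{equation}
Indeed, take $C=G(-z)^{-1}G(z)$, where $G$ is the solution of (\ref{lax}) equal
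to $I$ at the origin. By (\ref{chi}) we have $\Xi=(f_C,\bar f_C)$, and by
(\ref{off}) the Taylor coefficients of $C$ lie in $\mathcal A$. So $W$ is
contained in the right-hand side of (\ref{WA}). That side is isotropic, as one
sees from the constant terms in
\[
\tr(C_1\adj C_2)=\tr(K_{C_1}\adj K_{C_2})=i\tr(\bar K_{C_1}\adj\bar K_{C_2}).
\]
Since $W^\perp=W$, equality follows.

\emph{Suppose that the solution is finite-gap.} By Tsen's theorem \cite{T},
every quadratic form in three variables over $\C(z)$ has a nontrivial zero. As
$\Delta$ is not a square, this gives $P,Q\in\C(z)$ with $P^2-\Delta Q^2=z$. The
matrix $H=PI+QL$ has $\det H=z$, and
\[
\Psi^{-1}H\Psi=\diag(h_1,h_2),\qquad
\Phi^{-1}H\Phi=\diag(\bar h(\mu),\bar h(-\mu)).
\]
The map $C\mapsto\adj H(-z)\,C\,H(z)$ preserves (\ref{sym}) and multiplies
$(f_C,\bar f_C)$ by
\begin{equation}
\mathbf m=\bigl(h_1(z)h_2(-z),\ \bar h(\mu)\bar h(-i\mu)\bigr),\qquad
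\mathbf m\mathbf m^*=\det H(z)\det H(-z)=-z^2 .
\end{equation}
It multiplies the off-diagonal entries of $K_C$ by fixed Laurent series, and it
creates poles of bounded order at finitely many nonzero points. Hence it sends a
subspace of finite codimension in $\mathcal A$ into $\mathcal A$. The same holds
for the inverse map, so (\ref{mult}) is satisfied.

\emph{Conversely, suppose that (\ref{mult}) holds.} Let $\mathcal V$ be the
space of all rational matrices satisfying (\ref{sym}). It has dimension four
over $\C(z^2)$, and any basis of it is a basis of all rational matrices over
$\C(z)$. By (\ref{Kbar}), the map $C\mapsto\bar f_C$ is injective on
$\mathcal V$.

Let $\mathcal A_0\subset\mathcal A$ correspond to $W\cap\mathbf m^{-1}W$. This
subspace has finite codimension. So every sufficiently large integer is the
degree of some $f_C$, and of some $\bar f_C$, with $C\in\mathcal A_0$. Four
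consecutive degrees of $\bar f_C$ give a basis of $\mathcal V$, because
$z^2=-4\bar k^{-4}$. Therefore there is a $\C(z)$-linear operator $\mathcal M$ on
rational matrices which preserves $\mathcal V$ and satisfies
$\bar f_{\mathcal MC}=\bar m\bar f_C$ on it. For $C\in\mathcal A_0$ we have, in
addition, $\mathcal MC\in\mathcal A$ and $f_{\mathcal MC}=mf_C$.

By (\ref{Kbar}), $\mathcal M$ multiplies the entries of $\bar K_C$ by the four
series $\bar m(i^l\bar k)$. These are not all equal, since (\ref{mult}) forces
$\bar m=\pm2\bar k^{-2}+\dots$. Thus
\begin{equation}
\mathcal MC=\gamma_0C+\gamma_1C\bar M(\mu)+\gamma_2\bar M(i\mu)C
+\gamma_3\bar M(i\mu)C\bar M(\mu)
\end{equation}
with scalar series $\gamma_j$, where $\gamma_1,\gamma_2,\gamma_3$ are not all
zero. The four terms are the components of $\mathcal M$ in the constant
decomposition $(\C I\oplus sl_2)\otimes(\C I\oplus sl_2)$, so each of them is
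rational in $z$. It follows that $\bar M$ is proportional to a traceless
polynomial matrix $L(z)$. Then $\Phi^{-1}L\Phi$ is diagonal, and
\begin{equation}
\mathcal MC=\beta_0C+\beta_1CL(z)+\beta_2L(-z)C+\beta_3L(-z)CL(z)
\label{beta}
\end{equation}
with rational $\beta_j$, where $\beta_1,\beta_2,\beta_3$ are not all zero.

It remains to show that $\Lambda=\Psi^{-1}L\Psi$ is diagonal. On the matrices
$K_C$ the operator $\mathcal M$ acts by (\ref{beta}) with $\Lambda$ in place of
$L$; call this action $\mathcal M_\infty$. For $C\in\mathcal A_0$ and $f=f_C$ it
sends
\[
\diag\bigl(f(z),f(-z)\bigr)+O(z^{-1})\quad\text{to}\quad
\diag\bigl(m(z)f(z),m(-z)f(-z)\bigr)+O(z^{-1}).
\]
With the matrix units $E_{11}$, $E_{22}$, put
\[
Y_1=\mathcal M_\infty E_{11}-m(z)E_{11},\qquad
Y_2=\mathcal M_\infty E_{22}-m(-z)E_{22}.
\]
The degree of $f(z)Y_1+f(-z)Y_2$ is then bounded independently of $C$. Taking
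$f$ of large even degree and of large odd degree gives $Y_1=Y_2=0$.

Assume $\Lambda_{12}\ne0$. The second column of $Y_1=0$ says that
$\beta_1I+\beta_3\Lambda(-z)$ annihilates $(1,0)^T$. Hence
$\beta_1^2=\beta_3^2\Delta(-z)$, and $\beta_1=\beta_3=0$ because $\Delta$ is not
a square. The $(1,2)$ entry of $Y_2$ is now $\beta_2\Lambda_{12}(-z)$, so
$\beta_2=0$ as well, a contradiction. Interchanging the indices excludes
$\Lambda_{21}\ne0$. This proves (III).

Both cases occur. For a finite-gap solution the ratio of the components of
$\hat\phi$ at the origin is algebraic over $\C(z)$. So the initial value
$\hat\phi=(\mu/\sinh\mu)^{1/2}(1,e^\mu)^T$, with any $\hat\Psi$, gives a BT that
is not a finite product of BDTs. On the other hand, the eigenvectors of
$L=\left(\begin{smallmatrix}z+1&-1\\1&-z-1\end{smallmatrix}\right)$, expanded at
$z=\infty$ and $z=0$ and normalized as in (\ref{state}), give a finite-gap
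solution.

\section{Conclusion.}

The embedding found in \cite{V04} for one equation holds for the whole
hierarchy. Under the condition $p\ne0$, the odd positive flows and the negative
flows of the VH are precisely the reduction (\ref{C}) of the NNVH, and this
reduction is the exact domain of the Volterra BT. On it the BT is a square root
of a BDT, and it can be composed of finitely many BDTs only for finite-gap
solutions.

Two limits of these results should be kept in mind. They concern formal power
series, and I have not studied the convergence of the extension to infinitely
many times. Also, statement (III) refers to BDTs compatible with all flows.
A single equation of the hierarchy admits more transformations of Moutard type,
and (III) does not exclude factorizations that use those.

\section*{Appendix A.}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

Here I derive the properties of the tau-function. For the positive times,
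formulae of this kind go back to \cite{JMU}; for the Volterra lattice see
\cite{V05}, where Miwa shifts are also obtained from first-order equations in
the spectral parameter.

If a flow acts by $\partial\hat\Psi=\Omega\hat\Psi$ and
$\partial\hat\Phi=\bar\Omega\hat\Phi$, then
$\partial\theta=\frac12\tr(M\Omega_z)$ and
$\partial\bar\theta=-\frac12\tr(\bar M\bar\Omega_\mu)$. Let $\res$ denote the
coefficient of the power $-1$. Then (\ref{tau}) gives
\begin{equation}
\begin{aligned}
\partial_{t_l}\partial_{t_j}\ln\tau
&=-\tfrac14\res_z\tr\bigl[z^jM\,\partial_z(z^lM)_{<0}\bigr],\\
\partial_{s_l}\partial_{s_j}\ln\tau
&=\tfrac12\res_\mu\tr\bigl[\mu^{-j}\bar M\,\partial_\mu(\mu^{-l}\bar M)_{\ge0}\bigr],\\
\partial_{s_l}\partial_{t_j}\ln\tau&=\res_z\tr(A_j\partial_zB_l),\qquad
\partial_{t_j}\partial_{s_l}\ln\tau=-\res_z\tr(B_l\partial_zA_j).
\end{aligned}
\end{equation}
The two mixed derivatives agree, by integration by parts. The antisymmetric part
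of the first line is proportional to $\res_z\tr[z^jM\partial_z(z^lM)]$, which
vanishes because $\tr M^2=2$. The second line is symmetric for the same reason.
So $\tau$ exists, and $j=l=1$ gives $w=qr$ and $p=ab$.

Summing the flows (\ref{lax}), with $N(\mu)=\mu\bar M(\mu)$, yields
\begin{align}
\nabla(\zeta)\hat\Psi(z)&=\frac{M(\zeta)-M(z)}{2(\zeta-z)}\,\hat\Psi(z)
+\frac1{2\zeta}\,[\hat\Psi(z),\sigma],\label{gen1}\\
\bar\nabla(\nu)\hat\phi(\mu)&=-\frac{N(\nu)-N(\mu)}{\nu^2-\mu^2}\,\hat\phi(\mu).
\label{gen2}
\end{align}

Let $F$ be the left-hand side of (\ref{two1}). It is the product of the first
row $\varphi(z)$ of $\hat\Psi(z)^{-1}$ and the first column $\psi(\zeta)$ of
$\hat\Psi(\zeta)$. The commutator in (\ref{gen1}) does not affect $F$ and can be
dropped. The action of $\nabla(\zeta)$ on $\varphi(z)$ contributes nothing,
since $\varphi M=\varphi$ and $M\psi=\psi$. On $\psi(\zeta)$ we get
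\[
(\partial_\zeta-\nabla(\zeta))\psi=\psi_\zeta-\tfrac12M_\zeta\psi
=\tfrac12(I+M)\psi_\zeta=\theta\psi .
\]
Hence $\partial_\zeta-\nabla(\zeta)$ annihilates $\tau F$. So $\tau F$ depends on
$\bt$ and $\zeta$ only through $\bt-[\zeta^{-1}]$. It equals $\tau$ at $\zeta=z$,
and (\ref{two1}) follows.

Similarly, (\ref{gen2}) at $\mu=\nu$ gives
\[
(\partial_\nu+\bar\nabla(\nu))\hat\phi(\nu)
=\tfrac12(I+\bar M)\hat\phi_\nu-\frac{\hat\phi}{2\nu}=-\bar\theta\,\hat\phi(\nu).
\]
Let $F$ now be the left-hand side of (\ref{two2}). As $N$ is traceless and
$N(\mu)\hat\phi(\mu)=\mu\hat\phi(\mu)$, the action of $\bar\nabla(\nu)$ on
$\hat\phi(\mu)$ contributes $F/(\nu-\mu)$. So $\partial_\nu+\bar\nabla(\nu)$
annihilates $\tau F/(\nu-\mu)$. This function equals $\tau$ at $\nu=-\mu$, and
(\ref{two2}) follows.

\section*{Appendix B.}
\renewcommand{\theequation}{B.\arabic{equation}}
\setcounter{equation}{0}

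This appendix connects the Lax scheme with the chain (\ref{chain}). Put
$v=(a,b)^T$.

\emph{The shift.} We have $\det U=z$ and $U(0)v=0$. Using
$\omega(v,\hat\phi_\mu(0))=1$, one finds that (\ref{shift}) is again of the form
(\ref{state}), with
\begin{equation}
a_{n+1}=q/a,\qquad b_{n+1}=1/a,\qquad r_{n+1}=b/a .
\label{next}
\end{equation}
For each flow, $\partial\Psi_{n+1}\Psi_{n+1}^{-1}$ and
$\partial\Phi_{n+1}\Phi_{n+1}^{-1}$ are the same Laurent polynomial in $z$. Its
expansions at $\infty$ and $0$ identify it with $A_j$ or $B_j$ of the new state,
so (\ref{lax}) is preserved. If $b\ne0$ at the origin, the same reasoning
applies to the inverse shift, for which
$zU_{n-1}^{-1}=\left(\begin{smallmatrix}1&-a/b\\r&z-ra/b\end{smallmatrix}\right)$.

From $U^{-1}U_z=(za)^{-1}v\,(1,0)$ one obtains
\begin{equation}
\theta_{n+1}-\theta_n=\frac{((M-\sigma)v)_1}{2za},\qquad
\bar\theta_{n+1}-\bar\theta_n=-\frac{(\bar Mv)_1}{\mu a}.
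\end{equation}
By (\ref{lax}), $\nabla v=(M-\sigma)v/2z$ and $\bar\nabla v=-\bar Mv/\mu$. So
these differences are $\nabla\ln a$ and $\bar\nabla\ln a$, and we can take
$\tau_{n+1}=a\tau_n$. Together with (\ref{next}) this gives (\ref{ratios}).

Equations (\ref{abqr}) now become the first two equations of (\ref{chain}), and
$p=ab$, $w=qr$ become (\ref{pw}). The flow $t=t_3$ gives
\[
a_t=(q_xr-qr_x)a+(q_{xx}+2q^2r)b .
\]
By (\ref{abqr}) this is equivalent to $a_t-a_{xxx}-6wa_x=3r(q_xa-qa_x)$. Since
$q_xa-qa_x=\tau_{n+3}/\tau_n$, it is the third equation of (\ref{chain}).

\emph{Every solution of (\ref{abqr}) comes from the VH.} On the line $y=0$ take
a formal solution $\hat\Psi e^{xz\sigma/2}$ of $\Psi_x=A_1\Psi$, given by the
usual recursion and normalized by $\det\hat\Psi=1$.

On the line $x=0$ the last equation of (\ref{abqr}) implies $v_{yy}=uv$ for a
scalar $u(y)$. Take a formal solution $\varphi=(1+O(\mu))e^{y/\mu}$ of
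$\varphi_{yy}=(u+\mu^{-2})\varphi$ and put
\begin{equation}
\phi=\mu(\varphi_yv-\varphi v_y).
\end{equation}
Then $\phi_y=\varphi v/\mu=B_1\phi$. The function
$\omega(\phi(\mu),\phi(-\mu))=-2\mu(1+O(\mu^2))$ is odd in $\mu$ and independent
of $y$. It can therefore be made equal to $-2\mu$ by an even scalar factor.

Use the values of $\hat\Psi$ and $\phi$ at the origin as initial data for
(\ref{lax}). The flow $t_1$ is a closed system for $\hat\Psi$, and $s_1$ is a
closed system for $\hat\phi$. So the resulting solution has the given $q$, $r$
at $y=0$ and the given $a$, $b$ at $x=0$. These Goursat data determine the
solution of (\ref{abqr}).

\emph{Every chain (\ref{chain}), (\ref{pw}) comes from the VH.} Apply the
previous step to the ratios (\ref{ratios}) at $n=0$, $t=0$. Relations
(\ref{next}), with $q=a_x/b$ and $r=-b_x/a$, determine the ratios at all other
sites. So all shifts are defined, and the two chains have the same ratios at
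$t=0$. By (\ref{pw}), the third equation of (\ref{chain}) is an evolution system
for these ratios. They therefore agree for all $t$, and so do $p_n$ and $w_n$.

\section*{Appendix C.}
\renewcommand{\theequation}{C.\arabic{equation}}
\setcounter{equation}{0}

Here I prove the criterion (\ref{crit}). Let $\epsilon=(1,-1)\in\cH$.

First, \emph{(\ref{D}) holds if and only if $W(\tau)\cap\epsilon W(\tilde\tau)$
has codimension one in both spaces.} The left-hand side of (\ref{D}) is the
generating function of the pairing between these spaces, each of which is its
own orthogonal complement. So (\ref{D}) implies the stated condition.

Conversely, under that condition the left-hand side of (\ref{D}) is a product
$F_1F_2'$. At equal times it gives $F_1F_2=2\tau\tilde\tau$. For
$\bt'=\bt-2[\zeta]_o$, $\bar\bt'=\bar\bt$, the exponential in (\ref{R}) becomes
$(1+\zeta k)/(1-\zeta k)$. The constant term of this factor times a power series
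$h(k^{-1})$ is $2h(\zeta)-h(0)$, which shows that (\ref{D}) holds for these
values of the times. Hence $F_2/\tilde\tau$ is invariant under this shift of
$\bt$, and likewise of $\bar\bt$. It is therefore constant, and (\ref{D})
follows.

Exponential factors multiply $W$ by exactly those $g$ with $gg^*=1$ whose
constant terms are $1$. Together with the statement just proved, this shows that
(\ref{crit}) is necessary.

For sufficiency, let $W=W(\tau)$, and let $e\in\cH$ be isotropic with
$\langle e,\Xi(0)\rangle\ne0$. Put
\begin{equation}
V=(W\cap e^\perp)+\C e .
\label{V}
\end{equation}
The isotropic space $\epsilon\cH_-$ contains $\Xi(0)$, and
$W+\epsilon\cH_-=\Xi(0)^\perp$. Hence $V+\epsilon\cH_-=\cH$, and the sum is
direct because both summands are isotropic. So $\epsilon V=W(\tilde\tau)$, where
$\tilde\tau$ is related to $\tau$ by a BDT.

The choice $e=\epsilon$ is always admissible, and it replaces $W$ by a space
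$\sim\epsilon W$. The constant terms of $g$ in (\ref{crit}) are $\pm1$. So after
at most one BDT and one exponential factor we may assume that
$W^\sharp=W(\tau^\sharp)\sim W$.

Then $W^\sharp$ is the graph of a skew-symmetric map $W\to\cH_-$ of finite rank.
Such a map is a sum of rank-two maps
\[
F\mapsto\langle\varphi,F\rangle\psi-\langle\psi,F\rangle\varphi,
\qquad\varphi,\psi\in\cH_- .
\]
By bilinearity we can arrange that each $\varphi$ has nonzero constant terms.
The graphs of the partial sums are isotropic complements of $\cH_-$, so it is
enough to treat one summand.

In that case $W\cap W^\sharp$ has codimension two and does not contain $\Xi(0)$.
So there is $e\in W^\sharp$ with $\langle e,\Xi(0)\rangle\ne0$. The space
(\ref{V}) then meets both $W$ and $W^\sharp$ in codimension one. Thus $\tilde\tau$
is related by a BDT to both $\tau$ and $\tau^\sharp$, which completes the proof.

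\end{document}
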